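\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Hs}{{\mathcal H}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Cf}{{\mathcal C}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{\bf Euclidean reconstruction and the spectral condition\\ on de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an Osterwalder-Schrader theorem for the de Sitter space $X$ of any dimension $d\ge2$. Reflection positive Schwinger functions on the sphere which obey a linear growth condition determine a local, covariant and tempered Wightman field on the whole of $X$. Its $n$-point functions are boundary values from explicit invariant tuboids. Neither time-zero fields nor a Markov property are assumed.

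We then treat the inverse problem. For a Wightman field with factorial growth, four properties are shown to be equivalent: normal analyticity of the two-point function alone, the geodesic KMS condition, the existence of such Schwinger functions, and analyticity in our tuboids for all $n$.

Finally, these tuboids cannot be replaced by the larger ones in the weak spectral condition of Bros, Epstein and Moschella. On the two-dimensional hyperboloid there is a field which has all four properties and whose three-point function violates that condition.
\end{abstract}

\section{Introduction}

Quantum field theory on de Sitter space has no Hamiltonian, and three substitutes for the positivity of the energy are in use. The first is analytic. Bros and Moschella \cite{BM1} require the two-point function to be a boundary value from the Lorentz tuboids $\T^\pm$ of the complex hyperboloid, and they develop the Fourier analysis of these domains in \cite{BM2}. For interacting fields, Bros, Epstein and Moschella \cite{BEM} proposed a {\sl weak spectral condition} on all the $n$-point functions. The second substitute is thermal: the vacuum should be a KMS state for each geodesic observer \cite{BB}. The third is Euclidean: the theory should be the continuation of a reflection positive theory on the sphere. This is how models are constructed \cite{FHN}.

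The weak spectral condition implies the KMS condition and gives a continuation to the sphere \cite{BEM}. The way back from the sphere, which in flat space is the theorem of Osterwalder and Schrader \cite{OS}, has been only partly available. The representation of the de Sitter group is obtained from \cite{FOS}, and two-point functions are treated in \cite{NO,LQS}. Thermal reconstruction theorems \cite{Fr,BF} concern points lying in one static patch. Nets of bounded operators have been constructed from time-zero fields, in an axiomatic setting by Schlingemann \cite{Sc} and for the $P(\varphi)_2$ model by Barata, J\"akel and Mund \cite{BJM}. Feynman diagrams have been continued one at a time \cite{Ho,KS}. We know of no general theorem producing the Wightman distributions on the whole hyperboloid, with or without a spectral condition. A version of the Osterwalder-Schrader theory covering the sphere is listed as an open problem in \cite{BDFT}.

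The difficulty is that $n$ points of $X$ need not lie in a common static patch, so that no one-parameter group connects them to the sphere. Our purpose is to overcome it and to compare the three notions of vacuum. The results are as follows.

\medskip
i) {\sl Reflection positivity and linear growth on the sphere yield a Wightman field on all of $X$} (Theorem 1). The vectors $\phi(x_1)\cdots\phi(x_n)\Omega$ are boundary values from tuboids $\Theta_n\subset(\T^+)^n$.

ii) {\sl Under a growth condition, the Euclidean property, the KMS condition and analyticity in the $\Theta_n$ are equivalent} (Theorem 2). They all follow from the analyticity of the two-point function.

iii) {\sl These properties do not imply the weak spectral condition of \cite{BEM}} (Theorem 3).

\medskip
The main idea is to measure the energy of a vector by the cost of approximating it with Euclidean insertions that stay away from the equator. This defines a scale of Banach spaces, which replace the domains of $e^{\omega H}$. The two-constants theorem shows that the real de Sitter group acts on this scale. A multiple reflection estimate along a great circle shows that the field at a point of $\T^+$ acts on it too. Fields belonging to different static patches can then be multiplied.

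Several ingredients are borrowed. The scale is built by real interpolation \cite{BL}, multiple reflections are a classical tool \cite{GJ}, and Proposition 2 adapts the temperedness estimate of \cite{OS}. The passage from the KMS condition to imaginary times follows the thermal theory \cite{Fr,BF}. The counterexample uses Mehler's expansion of a Cauchy kernel, a limiting case of which underlies the inversion formula of \cite{BM2}.

Section 2 describes the geometry and the axioms, and section 3 the theory on the sphere. The scale of spaces and the complex field are introduced in section 4. Sections 5, 6 and 7 contain the three theorems.

\section{The sphere and the tuboids of the complexified hyperboloid}

\subsection{Geometry}

Let $d\ge2$ and $[z\cdot z']=z_0z'_0-z_1z_1'-\dots-z_dz'_d$. We put $X^{(c)}=\{z\in{\mathbb C}^{d+1};\ z^2=-1\}$ and denote by $X$ its real part, with invariant measure $\dd\sigma$. Let $G=SO_0(1,d)$, with complexification $G^{(c)}$, and let $e_0=(1,0,\dots,0)$, $b=(0,\dots,0,1)$. The boosts in the $(0,d)$-plane are denoted by $\Lambda(\zeta)$, and
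\[ b_\theta=\Lambda(i\theta)b=(i\sin\theta,0,\dots,0,\cos\theta). \]

The points of $X^{(c)}$ with $z_0$ imaginary and $z_1,\dots,z_d$ real are called {\sl Euclidean}. They form a unit sphere $\Sp$, with rotation group $G_E\subset G^{(c)}$. The latitude $\ell$ is defined by $z_0=i\sin\ell$, and $\Sp_+=\{\ell>0\}$. Complex conjugation is the reflection in the equator $\Sp\cap X$.

Let $\Sigma$ be the half $\{x_d>0\}$ of the equator. The points $\Lambda(t)e$, with $e\in\Sigma$ and $t$ real, fill the static patch $\U=\{x\in X;\ x_d>|x_0|\}$. The points $\Lambda(i\theta)e$ fill the complement in $\Sp$ of the {\sl axis} $\{z_0=z_d=0\}$.

The Lorentz tuboids are $\T^\pm=\{z=x+iy\in X^{(c)};\ \pm y\in V^+\}$, where $V^+$ is the open future cone. On $\T^+$ one has $|y|=(y^2)^{1/2}\le1$. The map $z\mapsto y/|y|$ is an equivariant fibration of $\T^+$ over the hyperbolic space $G/SO(d)$, and its fibre over $e_0$ is $\Sp_+$. If $|y|=\sin\theta$ with $0<\theta<\pi/2$, then $z=gb_\theta$, where $g\in G$ is unique modulo the stabilizer $SO(d-1)$ of $e_0$ and $b$.

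Let $t(z)$ be the hyperbolic distance from $y/|y|$ to $e_0$. For $z\in(\T^+)^n$, let $\chi(z)$ be the largest distance between two of the $y_j/|y_j|$. Given $L\ge1$, we define
\begin{equation}\label{Theta}
\Theta_n=\{z\in(\T^+)^n;\ |y_{j+1}|>Le^{L\chi(z)}|y_j|,\ 1\le j<n\}.
\end{equation}
Thus $\Theta_1=\T^+$. The domains of \cite{BEM} are the connected tuboids
\[ \T_n=\{z\in (X^{(c)})^n;\ y_{j+1}-y_j\in V^+,\ 1\le j<n\}. \]

\begin{proposition}
$\Theta_n$ is a connected $G$-invariant tuboid over $X^n$, with connected profile. It is contained in $\T_n$ and contains a nonempty open subset of $\Sp_+^n$.
\end{proposition}

\begin{proof}
The profile at $x$ consists of the $y_j\in V^+\cap T_{x_j}X$ which satisfy (\ref{Theta}). Their directions are arbitrary, and for given directions their lengths fill a nonempty convex cone. So the profile is connected.

Write $z_j=g_jx_j$, with $x_j\in\Sp_+$ and $g_j$ a pure boost. Contracting all the rapidities by a common factor does not increase $\chi$. It leads to the connected set $\{\sin\ell_{j+1}>L\sin\ell_j>0\}$ of Euclidean points. Finally, two vectors of $V^+$ with relative rapidity $\chi$ satisfy $y'-y\in V^+$ exactly when $|y'|>e^\chi|y|$.
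\end{proof}

We use the standard properties of boundary values (\cite{BM1}, Appendix A; \cite{Hor}). A function holomorphic in such a tuboid, with power growth near the reals, has a distribution boundary value. This value depends neither on the analytic coordinates nor on the direction of approach. If it vanishes on an open set, the function vanishes.

\subsection{Wightman fields and Schwinger functions}

A {\sl Wightman field} is a Hermitian operator-valued distribution $\phi$ on the Schwartz space ${\mathcal S}(X)$, defined on a dense invariant domain. It is covariant under a unitary representation $U$ of $G$, it has an invariant cyclic vector $\Omega$, and it commutes with itself at spacelike separation, that is for $[x\cdot x']>-1$. Its $n$-point functions are denoted by $\W_n$. As in \cite{BEM}, uniqueness of the vacuum is not required.

The weak spectral condition states that each $\W_n$ is a boundary value from $\T_n$. By {\sl normal analyticity} we mean that $\phi(x)\Omega$ is a boundary value from $\T^+$. This is the vector form (\cite{BEM}, section 5) of the analyticity of $\W_2$ in $\T^-\times\T^+$.

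{\sl Schwinger functions} are distributions $S_n$ on the sets of $n$ distinct points of $\Sp$, with $S_0=1$, which satisfy the following axioms.

\medskip\noindent
(E0) There are a constant $C$ and an integer $\beta$ such that
\[ |S_n(h_1\otimes\dots\otimes h_n)|\le (C/\delta)^{\beta n}\,\|(1-\Delta)^{\beta n}(h_1\otimes\dots\otimes h_n)\|_{L^2} \]
whenever the supports of the $h_j$ are at mutual distance at least $\delta\in\,]0,1]$. Here $\Delta$ is the Laplacian of $\Sp^n$.

\noindent
(E1) $S_n$ is invariant under $G_E$ and under permutations.

\noindent
(E2) $\sum_{m,n}S_{m+n}(F_m^*\otimes F_n)\ge0$ for every finite sequence of test functions $F_n$ supported at distinct points of $\Sp_+$, where $F^*(x)=\overline{F(\bar x)}$.

\medskip
Since $n$ points at mutual distance $\ge\delta$ satisfy $n\le C\delta^{-d}$, a power of $n!$ can be absorbed in (E0). Thus (E0) includes the linear growth condition of \cite{OS}. By H\"older's inequality it holds for the moments of any random distribution $\varphi$ such that
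\begin{equation}\label{mom}
\|\varphi(h)\|_{L^q}\le Cq^\beta\|h\|_{C^s}\qquad(q\ge1).
\end{equation}

\section{Analyticity on the sphere and the representation of the de Sitter group}

We assume (E0)--(E2) until the end of section 5. Axiom (E2) gives a Hilbert space $\Hs$, spanned by vector-valued distributions $\Psi(x)$. Here $x$ is a finite subset of $\Sp_+$, $\Omega=\Psi(\emptyset)$, and
\[ \langle\Psi(x'),\Psi(x)\rangle=S(\bar x',x). \]

Suppose that the rotated test function $\Lambda(i\theta)F$ is supported in $\Sp_+$ for all $\theta$ in an open interval $I$. The scalar products of the vectors $\Psi(\Lambda(i\theta)F)$ depend only on $\theta+\theta'$. By the Bernstein-Widder theorem \cite{Wi}, a continuous positive definite kernel of this kind is the Laplace transform of a positive measure. Hence:

\medskip\noindent
$(*)$ {\sl $\Psi(\Lambda(\zeta)F)$ extends holomorphically from $\zeta\in iI$ to the strip $\im\zeta\in I$, with a norm independent of ${\rm Re}\,\zeta$.}

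\medskip
We also need the following case of the cross theorem \cite{JP}. Let $f$ be continuous on $[-\rho,\rho]^N$. Suppose that in each variable, the others being fixed, $f$ extends holomorphically to the disc of radius $2\rho$ with bound $M$. Then $f$ extends to the polydisc of radius $c\rho/N$ with the same bound.

\begin{proposition}
The distributions $S_n$ and $\Psi$ are real analytic functions. Let $\delta$ be the minimum of $1$ and of the mutual distances of the $x_j$. Then, with new constants,
\begin{equation}\label{point}
|S_n(x)|\le(C/\delta)^{\beta n}.
\end{equation}
\end{proposition}

\begin{proof}
We may take $n\ge2$. Call a length {\sl admissible} if it is at least $(\delta/C)^C$, and a quantity {\sl moderate} if it is at most $(C/\delta)^{Cn}$, with $C$ independent of $n$ and $x$. Note that $1/n$ is admissible.

a) Suppose first that each point is also at distance $\ge\delta$ from the antipodes of the others, so that $|x_i\wedge x_j|\ge c\delta$. In a random orthonormal frame, a given component of a unit simple bivector is a nonzero polynomial on the rotation group. Its modulus is therefore less than $s$ with probability $O(s^c)$. So there is a frame in which all components of all the $x_i\wedge x_j$, $i\ne j$, exceed an admissible $\eta$ in modulus.

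Let $Y$ generate the rotations of a coordinate plane, and fix $j$. The hyperplane through $x_j$ and the axis of $Y$ is at distance $\ge\eta$ from the other points, and $x_j$ is at distance $\ge\eta$ from the axis. Turn this hyperplane about the axis by $\pm\eta/2$. We obtain two hemispheres, with boundaries at admissible distance from all the points, which contain subsets of the form $A$ and $A\cup\{x_j\}$.

Let $h_i$ be supported in a ball about $x_i$ of sufficiently small admissible radius. Apply $e^{sY}$ to the functions in the first hemisphere and $e^{s'Y}$ to those in the second. By $(*)$ and (E1), the resulting value of $S_n$ extends in each of $s,s'$ to a disc of admissible radius, where it is bounded by the Schwarz inequality. Apply the cross theorem and set $s=-s'$. This gives such an extension when $h_j$ alone is rotated. The argument persists if $Y$ and the $h_i$ are first moved by small rotations.

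Apply the cross theorem again, in the coordinates $g_j=\prod_\mu\exp(s_{j\mu}Y_\mu)$, where $\mu$ labels the coordinate planes. We find that
\begin{equation}\label{orb}
(g_1,\dots,g_n)\longmapsto S_n(g_1h_1\otimes\dots\otimes g_nh_n)
\end{equation}
is holomorphic for $g_j\in G^{(c)}$ within an admissible distance of the identity. By (E0) it is moderate there if, for some admissible $\rho$,
\begin{equation}\label{gev}
\|\Delta^kh_j\|_{L^2}\le(k!)^4\rho^{-2k-2}\qquad(k\ge0).
\end{equation}

b) Smooth $S_n$ in each variable with a zonal probability kernel of radius $\varepsilon$. By (\ref{orb}), the result $u_\varepsilon$ is holomorphic in a complex neighbourhood of $x$ of admissible radius, independent of $\varepsilon$. Express $u_\varepsilon(z)$ by the mean value property, using in each variable a radial weight of Gevrey class $2$ and of small admissible radius.

Parametrize the integration points as $\exp(i\sum_{k=1}^dv_{jk}Y_{jk})x'_j$, where $x'_j\in\Sp$ and the $Y_{jk}$ move $x_j$ in orthonormal directions. For fixed $v$, the integral over $x'$ is a value of (\ref{orb}), with functions $h_j$ which satisfy (\ref{gev}) uniformly in $\varepsilon$. So $u_\varepsilon$ is moderate near $x$, uniformly in $\varepsilon$. Montel's theorem gives the analyticity of $S_n$ at $x$ and the bound (\ref{point}).

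c) For general $x$, choose the pole so that the points are at distance $\ge\eta$ from the equator, and so that each nonzero $x_i+x_j$ (including $i=j$) makes an angle $\ge\eta$ with the polar line. A volume estimate allows $\eta=c/n^2$. Write $x=(\bar x',x'')$ with $x',x''\subset\Sp_+$.

The configurations $(\bar x',x')$ and $(\bar x'',x'')$ satisfy the hypothesis of a), with an admissible length in place of $\delta$. A vector-valued distribution whose Gram kernel is analytic near a diagonal point is analytic near that point. Thus $\Psi$ is analytic near $x'$ and $x''$, with moderate norm at these points. This proves the assertions on $S_n=\langle\Psi(x'),\Psi(x'')\rangle$, and those on $\Psi$ follow.
\end{proof}

The local holomorphic extensions are again denoted by $S_n$ and $\Psi$. The configurations of $n$ points in $\Sp_+$ form a connected set. Hence {\sl the $\Psi(x)$ remain total when, for each $n$, $x$ is restricted to a nonempty open set.}

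\begin{proposition}
There is a unitary representation $U$ of $G$ such that $U(g)\Psi(x)=\Psi(gx)$ for $g\in SO(d)$ and for $g$ near the identity. If $U(\Lambda(t))=e^{itK}$, then
\begin{equation}\label{rot}
e^{-\theta K}\Psi(x)=\Psi(\Lambda(i\theta)x)
\end{equation}
as long as the rotation from $0$ to $\theta$ keeps $x$ in $\Sp_+$. For one point, $\Psi$ extends to a covariant holomorphic function on $\T^+$.
\end{proposition}

\begin{proof}
Compare \cite{FOS}. By (E1), the Lie algebra of $G$ acts by skew-symmetric operators on the span of the $\Psi(F)$. This is a dense invariant domain, and by Proposition 2 it consists of analytic vectors for each generator. Such a representation integrates to the universal cover of $G$ \cite{FSSS}. The kernel of the covering lies in the connected subgroup above $SO(d)$, which acts geometrically. So $U$ is defined on $G$.

The first assertion follows by summing Taylor series. The extension in $(*)$ agrees with $e^{itK}\Psi(F)$ for small $t$, hence for all $t$. This gives (\ref{rot}) when $F$ tends to a Dirac measure. For one point, put $\Psi(gx)=U(g)\Psi(x)$ with $x\in\Sp_+$. The fibration of subsection 2.1 shows that this is well defined, and holomorphic near $\Sp_+$. By covariance it is holomorphic everywhere.
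\end{proof}

\section{A substitute for the energy: the field in the Lorentz tuboid}

\subsection{The spaces $\Hs_{r,\omega}$ and their invariance}

For $0<r\le1$, let $\Cf_r$ be the set of finite subsets of the cap $\{\ell\ge r\}$ whose points are at mutual distance $\ge r$. It is compact, and its elements have a bounded number of points. Let $\E_r$ be the linear span of the $\Psi(x)$, $x\in\Cf_r$, with the norm
\[ |\Psi|_r=\inf\Big\{\sum|c_k|;\ \Psi=\sum c_k\Psi(x^{(k)}),\ x^{(k)}\in\Cf_r\Big\}. \]
In this section $C$ may depend on $r$. One has $\|\Psi\|\le C|\Psi|_r$ and, by (\ref{rot}),
\begin{equation}\label{move}
|e^{-\theta K}\Psi|_{r/2}\le|\Psi|_r\qquad(|\theta|\le r/2).
\end{equation}
For $\Psi\in\Hs$, $E\ge0$ and $0<\omega\le1$ we put
\[ N_{r,E}(\Psi)=\inf_{\Psi'\in\E_r}\big(\|\Psi-\Psi'\|+e^{-E}|\Psi'|_r\big),\qquad
\|\Psi\|_{r,\omega}=\sup_{E\ge0}e^{\omega E}N_{r,E}(\Psi). \]
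The number $N_{r,E}(\Psi)$ is Peetre's $K$-functional \cite{BL}. It plays the role of the norm of the part of $\Psi$ with energy above $E$. It is a norm on $\Hs$, bounded by $\|\Psi\|$, so $\log N_{r,E}$ is plurisubharmonic on holomorphic families of vectors.

The vectors with $\|\Psi\|_{r,\omega}<\infty$ form a Banach space $\Hs_{r,\omega}$, continuously embedded in $\Hs$. These spaces increase when $r$ or $\omega$ decreases, and their union is denoted by $\A$. For $\Psi\in\E_r$ we abbreviate
\[ M_\alpha(\Psi)=\|\Psi\|^{1-\alpha}|\Psi|_r^{\alpha}. \]
Then $\|\Psi\|_{r,\alpha}\le M_\alpha(\Psi)\le CM_{\alpha'}(\Psi)$ for $\alpha\le\alpha'\le1$.

\begin{proposition}
a) Each $\Psi\in\Hs_{r,\omega}$ is a sum of vectors $\Psi_k\in\E_r$ such that $\sum_kM_\alpha(\Psi_k)\le C(\omega-\alpha)^{-1}\|\Psi\|_{r,\omega}$ for all $\alpha<\omega$. In particular the series converges in $\Hs_{r,\alpha}$.

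b) A function which is holomorphic in $\Hs$ and locally bounded in $\Hs_{r,\omega}$ is holomorphic in $\Hs_{r,\omega}$.
\end{proposition}

\begin{proof}
a) Let $\|\Psi\|_{r,\omega}=1$. Take successive differences of almost optimal approximants for $E=0,1,2,\dots$. They satisfy $\|\Psi_k\|\le Ce^{-\omega k}$ and $|\Psi_k|_r\le Ce^{(1-\omega)k}$.

b) Apply Cauchy's inequalities in each norm $N_{r,E}$.
\end{proof}

\begin{proposition}
a) If $g\in SO(d)\Lambda(t)SO(d)$ with $t\ge0$, and $s=e^{-\pi t/r}$, then
\[ \|U(g)\Psi\|_{r/2,\,s\omega}\le C\|\Psi\|_{r,\omega}. \]
In particular $\A$ is invariant under $G$.

b) For $x\in\Cf_r$, the map $g\mapsto\Psi(gx)$ is holomorphic near the identity of $G^{(c)}$, with values in $\Hs_{r/2,1/2}$.
\end{proposition}

\begin{proof}
a) The group $SO(d)$ preserves all the norms. Let $|\Psi'|_r=1$. On the half-strip $t\ge0$, $|\theta|\le r/2$, the function
\[ \log N_{r/2,E}\big(e^{i(t+i\theta)K}\Psi'\big)+Ee^{-\pi t/r}\cos(\pi\theta/r) \]
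is subharmonic and bounded above. By (\ref{move}) it is at most $0$ on the side $t=0$, and at most $\log C$ on the other two sides. Hence $N_{r/2,E}(e^{itK}\Psi')\le Ce^{-sE}$. Writing $\Psi=(\Psi-\Psi')+\Psi'$ with arbitrary $\Psi'\in\E_r$ and using unitarity, we get $N_{r/2,E}(e^{itK}\Psi)\le CN_{r,sE}(\Psi)$.

b) The function $\log N_{r/2,E}(\Psi(gx))$ is at most $C$ in a complex ball about the identity, and at most $-E$ on its real slice $G_E$. By the two-constants theorem it is at most $C-E/2$ in a smaller ball, independent of $E$. Now use Proposition 4b).
\end{proof}

\subsection{The field at a Euclidean point}

Let $0<\theta<\pi/2$. When $x$ and $\Lambda(2i\theta)x$ both lie in $\Sp_+$, put
\[ A_\theta\Psi(x)=\Psi\big(\{b_\theta\}\cup\Lambda(2i\theta)x\big). \]
These $\Psi(x)$ are total, and (E1) gives
\[ S(\bar x',b_\theta,\Lambda(2i\theta)x)=S(\overline{\Lambda(2i\theta)x'},\bar b_\theta,x). \]
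So $A_\theta$ is a well defined symmetric operator. We denote its closure by the same letter and set
\[ \phi_\theta=A_\theta e^{2\theta K},\qquad \phi(gb_\theta)=U(g)\phi_\theta U(g)^{-1}, \]
on the natural domains. Since $\phi_\theta$ commutes with $SO(d-1)$, this defines a covariant family of operators $\phi(z)$ for $z\in\T^+$, $|y|<1$. If $z\in\Sp_+$ has latitude $\theta$ and $x\subset\{\ell>2\theta\}$, then
\begin{equation}\label{add}
\phi(z)\Psi(x)=\Psi(\{z\}\cup x).
\end{equation}

The next statement is the basic estimate. We put $p=\beta+1$, with $\beta$ as in (\ref{point}).

\begin{proposition}
For each $r$ there is $C$ such that, if $C\theta\le1$, the space $\Hs_{r,C\theta}$ lies in the domain of $\phi_\theta$ and
\[ \|\phi_\theta\Psi\|_{r/4,\,\theta/C}\le C\theta^{-p}\|\Psi\|_{r,\,C\theta}. \]
\end{proposition}

\begin{proof}
Let first $\Psi\in\E_r$.

a) Let $n$ be the integer part of $r/4\theta$. For $x\in\Cf_r$ and $k\le n$ one has
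\[ A_\theta^k\Psi(x)=\Psi\big(\{b_\theta,b_{3\theta},\dots,b_{(2k-1)\theta}\}\cup\Lambda(2ik\theta)x\big). \]
Together with its reflection, this configuration has at most $2k+C$ points, at mutual distance $\ge\theta$. By (\ref{point}), $\|A^n_\theta\Psi\|\le(C/\theta)^{\beta(n+C)}|\Psi|_r$. The symmetry of $A_\theta$ makes $\|A_\theta^k\Psi\|$ logarithmically convex in $k$. As $\theta^{-1/n}$ is bounded, we obtain
\begin{equation}\label{mult}
\|A_\theta\Psi\|\le\|\Psi\|^{1-1/n}\|A_\theta^n\Psi\|^{1/n}\le C\theta^{-\beta}M_{C\theta}(\Psi).
\end{equation}
In the same way, the spectral theorem and (\ref{move}) give
\begin{equation}\label{sp}
\|e^{sK}\Psi\|\le CM_{2s/r}(\Psi)\qquad(0\le s\le r/2).
\end{equation}
Put $\Phi=A_{\theta/2}\,e^{3\theta K/2}\Psi$. By (\ref{move}), (\ref{sp}), and (\ref{mult}) with $r/2$ in place of $r$,
\[ \|\Phi\|\le C\theta^{-\beta}M_{C\theta}(\Psi). \]

b) The function $w(\zeta)=e^{i\zeta K}\Phi$ is bounded and continuous for $0\le\im\zeta\le r/2$, and holomorphic inside. Indeed, when $\Psi=\Psi(x)$,
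\[ w(i\alpha)=\Psi\big(\Lambda(i\alpha-i\theta/2)(\{b_\theta\}\cup x)\big). \]
Thus $w(i\theta/2)=\phi_\theta\Psi$. For $r/4\le\alpha\le r/2$ this configuration belongs to $\Cf_{r/4}$. Consequently $N_{r/4,E}(w)$ is at most $\|\Phi\|$ on the real axis, at most $C|\Psi|_r$ on the upper edge, and at most $e^{-E}|\Psi|_r$ on the slit $i[r/4,r/2]$.

In the slit strip, let $\omega_1$ be the harmonic measure of the slit, and $\omega_2$ that of the slit together with the upper edge, both seen from $i\theta/2$. The domain does not depend on $\theta$, so Hopf's lemma gives $\theta/C\le\omega_1\le\omega_2\le C\theta$. Therefore
\[ N_{r/4,E}(\phi_\theta\Psi)\le\|\Phi\|^{1-\omega_2}(C|\Psi|_r)^{\omega_2}e^{-\omega_1E}
\le C\theta^{-\beta}e^{-\theta E/C}M_{C\theta}(\Psi). \]

c) Let now $\Psi\in\Hs_{r,2C\theta}$, and apply this bound and (\ref{sp}) to the series of Proposition 4a). The series $\sum\Psi_k$, $\sum e^{2\theta K}\Psi_k$ and $\sum\phi_\theta\Psi_k$ converge. Since $e^{2\theta K}$ and $A_\theta$ are closed, $\Psi$ is in the domain of $\phi_\theta$. The summation costs one factor $C/\theta$.
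\end{proof}

\subsection{Holomorphy of the field}

\begin{proposition}
For each $r$ there is $C$ with the following properties, where $z=gb_\theta$ and $\lambda=\lambda(z)=Ce^{Ct(z)}$. If $\lambda\theta<1$, then $\phi(z)$ is defined on $\Hs_{r,\lambda\theta}$ and
\begin{equation}\label{main}
\|\phi(z)\Psi\|_{r/16,\,\theta/\lambda}\le C\theta^{-p}\|\Psi\|_{r,\,\lambda\theta}.
\end{equation}
For $\Psi\in\Hs_{r,\omega}$, the vector $\phi(z)\Psi$ is holomorphic in the tuboid $\{\lambda\theta<\omega\}$.
\end{proposition}

\begin{proof}
The estimate follows by composing Propositions 5a), 6 and 5a). By local boundedness and Proposition 4a), it is enough to prove holomorphy in $z$ for
\[ f_\theta(g)=\langle U(g)^{-1}\Psi(x'),\phi_\theta U(g)^{-1}\Psi(x)\rangle,\qquad x\in\Cf_r. \]

Fix $\theta$. If $C$ is large, Propositions 5 and 6 show that $f_\theta$ is real analytic on the connected set $\{g;\ \lambda\theta<1\}$. By (\ref{add}) and (E1), its holomorphic extension equals $S(\bar x',gb_\theta,x)$ for $g\in G_E$ near the identity. For small $\alpha$ it follows that
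\[ f_{\theta+\alpha}(g)=f_\theta(g\Lambda(i\alpha)), \]
first near the identity and then, by analytic continuation, on any given compact subset. Hence $f$ is real analytic in $(g,\theta)$, and so in $z$. Near a point $b_\theta$ it coincides with the holomorphic function $S(\bar x',z,x)$. The Cauchy-Riemann equations therefore hold on the whole connected set $\{\lambda\theta<1\}$.
\end{proof}

\section{Boundary values and the reconstruction theorem}

\begin{theorem}
Let $d\ge2$ and let $(S_n)$ satisfy (E0)--(E2). There is a Wightman field $\phi$ on $X$, acting in $\Hs$ and covariant under $U$, with the following properties.

a) For each $n$ and a suitable $L=L_n$, the distribution $\phi(x_1)\cdots\phi(x_n)\Omega$ is the boundary value of a function $\Psi_n$ holomorphic in $\Theta_n$, and
\[ \|\Psi_n(z)\|\le C_n\prod_j|y_j|^{-p}. \]

b) At the Euclidean points of $\Theta_n$ one has $\Psi_n=\Psi$. Thus $\W_n$ is the boundary value of the analytic continuation of $S_n$, and is uniquely determined by it. Near distinct points of the equator, $\W_n$ and $S_n$ are restrictions of one holomorphic function.

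c) $\Omega$ is cyclic for the fields smeared in any nonempty open set.
\end{theorem}

We first construct the real field on $\A$. By Proposition 7, the boundary value of $\phi(z)\Psi$ defines operators $\phi(f):\A\to\Hs$ for $f\in C_0^\infty(X)$. They are covariant, and bounded on each $\Hs_{r,\omega}$.

\begin{proposition}
For $\Phi,\Psi\in\A$ one has $\langle\Phi,\phi(f)\Psi\rangle=\langle\phi(\bar f)\Phi,\Psi\rangle$. If the supports of $f$ and $f'$ are spacelike separated, then
\begin{equation}\label{loc}
\langle\phi(\bar f)\Phi,\phi(f')\Psi\rangle=\langle\phi(\bar f')\Phi,\phi(f)\Psi\rangle .
\end{equation}
\end{proposition}

\begin{proof}
a) Let $\Phi=\Psi(x')$ and $\Psi=\Psi(x)$ with $x,x'\in\Cf_r$. By (\ref{add}), the functions $\langle\Phi,\phi(z)\Psi\rangle$ and $\langle\phi(\bar z)\Phi,\Psi\rangle$ equal $S(\bar x',z,x)$ at the Euclidean points of their tuboids. Their boundary values therefore agree near $b$. As $\Cf_r$ is compact, the neighbourhood depends only on $r$. Proposition 4a) extends the agreement to $\Hs_{r,\omega}$. Since $\A$ is invariant, covariance transports it to every point of $X$.

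The same reasoning applies to the function $S(\bar x',z,z',x)$, which is symmetric in $z,z'$. It proves (\ref{loc}) near every pair of distinct points of the equator, and hence near every pair $(\xi,\xi')$ with $|[\xi\cdot\xi']|<1$.

b) There remain the pairs with $[\xi\cdot\xi']\ge1$. Move $\xi$ to $b$, so that $\xi'_d\le-1$. The stabilizer of $b$ then brings $\xi'$ into $-\U$, that is to a point $\Lambda(t_0)e$ with $e\in-\Sigma$. By Proposition 4a) and covariance, we may assume that $\Phi$ and $\Psi$ have the form $U(g)\Psi(x)$. By Proposition 5, $e^{-isK}\Phi$ and $e^{-isK}\Psi$ are then holomorphic near $s=0$ in some $\Hs_{r,\omega}$.

Take $f$ supported near $b$ and $f'$ near $e$. Define $F(s,\zeta,\zeta')$ as the integral of
\[ \big\langle\phi(\Lambda(\bar\zeta)\xi)e^{-i\bar sK}\Phi,\ \phi(\Lambda(\zeta')\xi')e^{-isK}\Psi\big\rangle \]
against $f(\xi)f'(\xi')$. It is holomorphic for small $s$ and for $\zeta,\zeta'$ in thin rectangles below any given real interval. Covariance gives $\partial_sF=(\partial_\zeta+\partial_{\zeta'})F$, so that
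\[ F(0,\zeta,\zeta')=F(i\varepsilon,\zeta-i\varepsilon,\zeta'-i\varepsilon) \]
extends across the real axes. Thus the left side of (\ref{loc}) is analytic in $t$ when $f'$ is translated by $\Lambda(t)$. So is the right side, with rectangles above the axes. By a) the two sides agree for small $t$, and hence for $t=t_0$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
1) {\sl Holomorphy.} Put
\[ \Psi_n(z)=\phi(z_1)\cdots\phi(z_{n-1})\Psi(z_n). \]
This expression is covariant, so it suffices to study it near a point with $z_n\in\Sp_+$. At such a point $t(z_j)\le\chi(z)$. For suitable $r$ and $c$ one has $\|\Psi(z_n)\|_{r,c|y_n|}\le C|y_n|^{-p}$ near $\Sp_+$. Indeed, on $\Sp_+$ this is Proposition 6 applied to $\Omega$ when the latitude is small, and it is obvious otherwise. Proposition 5a) covers the nearby points.

Now apply (\ref{main}) $n-1$ times, with $r,r/16,\dots$ and a common function $\lambda$. Each factor is defined on the range of the next one as soon as
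\[ \lambda(z_j)\theta_j<\theta_{j+1}/\lambda(z_{j+1}),\qquad \sin\theta_j=|y_j|. \]
For large $L$ this follows from (\ref{Theta}). The inequalities being strict, the intermediate spaces can be chosen locally constant. By Propositions 7 and 4b), $\Psi_n$ is separately holomorphic and locally bounded in these spaces, hence holomorphic. It satisfies the bound in a). By (\ref{add}) it equals $\Psi$ at Euclidean points.

2) {\sl Temperedness.} Use the global coordinates $z=(\sinh\tau,u\cosh\tau)$, where $\tau=t+i\theta$ and $u$ is a real unit vector. For $|t_j|\le T$ one has $\chi\le2T$. So $\Theta_n$ contains all points with $\theta$ in the convex set
\[ \Gamma=\{0<2Le^{2LT}\theta_j<\theta_{j+1}\ \ (j<n),\quad 0<\theta_n<1\}. \]
For a test function $F$ supported in $\{|t_j|\le T\}$, put $v_F(\theta)=\int F(t,u)\Psi_n(t+i\theta,u)\,\dd\sigma$. The Cauchy-Riemann equations and integration by parts give
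\[ \|\partial^\alpha v_F(\theta)\|\le Ce^{CT}\|F\|_{C^{|\alpha|}}\prod_j\theta_j^{-p}. \]
Apply Taylor's formula of order $np+1$, starting from a point of $\Gamma$ whose coordinates exceed $ce^{-CT}$. It shows that $v_F$ is continuous on the closure of $\Gamma$ and that $\|v_F(0)\|\le Ce^{CT}\|F\|_{C^{np+1}}$. Since $e^{|t|}$ is comparable to the size of the ambient coordinates, the boundary value $\Psi_n(F)=v_F(0)$ is tempered. It is covariant.

3) {\sl The operators.} For $\theta\in\Gamma$ the vector $v_F(\theta)$ lies in $\A$. Consider $v_{f\otimes F}$ on the face of the closed cone where its first angle vanishes. There it equals $\phi(f)v_F(\theta)$. By continuity on the closed cone, along a suitable ray $\theta\to0$,
\[ v_F(\theta)\to\Psi_n(F),\qquad\phi(f)v_F(\theta)\to\Psi_{n+1}(f\otimes F). \]
By Proposition 8, $\phi(f)$ is closable. Its closure therefore maps $\Psi_n(F)$ to $\Psi_{n+1}(f\otimes F)$, and both identities of Proposition 8 pass to the limit. We thus have a Hermitian, local and covariant field on the span of the $\Psi_n(F)$. By 2) it extends to Schwartz functions.

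4) {\sl Cyclicity.} Let $O$ be open and nonempty. A vector orthogonal to all the $\Psi_n(F)$ with $F$ supported in $O^n$ is orthogonal to $\Psi_n(z)$ throughout $\Theta_n$. It is then orthogonal to the $\Psi(x)$ on an open set of configurations, for each $n$, and so it vanishes. This proves c). The last assertion of b) follows from the first and from Proposition 2.
\end{proof}

\begin{remark}\rm
Theorem 1 applies to every invariant reflection positive random distribution which satisfies (\ref{mom}), in particular to the $P(\varphi)_2$ models. For the $\Phi^4_3$ measure of \cite{BDFT}, it reduces the construction of a Wightman field to reflection positivity and a moment bound.
\end{remark}

\begin{remark}\rm
The analytic wave front set of a boundary value lies in the dual cone of the profile \cite{Hor}. In (\ref{Theta}) the direction of $y_k$ is arbitrary, and $y_1,\dots,y_{k-1}$ may be arbitrarily small. Hence the last nonzero covector of any element of the analytic wave front set of $\Psi_n$ is causal and future directed. Microlocal conditions of this type are postulated in \cite{SW}.
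\end{remark}

\section{The KMS condition and the inverse construction}

Let now $\phi$ be any Wightman field. We write $\langle P\rangle=\langle\Omega,P\Omega\rangle$, and a subscript $t$ denotes translation by $\Lambda(t)$. The {\sl geodesic KMS condition} concerns polynomials $P,Q$ in the fields smeared in $\U$. It requires a bounded continuous function on $0\le\im\zeta\le2\pi$, holomorphic inside, which equals $\langle PQ_t\rangle$ at $t$ and $\langle Q_tP\rangle$ at $t+2\pi i$.

We say that $\phi$ has {\sl factorial growth} if, for some $\beta$ and some continuous seminorm $|\cdot|$ on ${\mathcal S}(X)$,
\begin{equation}\label{W0}
|\W_n(f_1\otimes\dots\otimes f_n)|\le(n!)^\beta\prod_j|f_j|\qquad(f_j\in C_0^\infty(\U)).
\end{equation}

\begin{theorem}
For a Wightman field with factorial growth, the following properties are equivalent:

i) normal analyticity;

ii) the geodesic KMS condition;

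iii) the $\W_n$ are obtained by Theorem 1 from Schwinger functions satisfying (E0)--(E2);

iv) for each $n$, $\phi(x_1)\cdots\phi(x_n)\Omega$ is a boundary value from $\Theta_n$ for some $L$.

\noindent The growth hypothesis is used only to pass from ii) to iii).
\end{theorem}

Theorem 1 shows that iii) implies iv), and i) is the case $n=1$ of iv). The other two implications are the next two propositions.

\subsection{From the two-point function to the KMS condition}

\begin{proposition}
Normal analyticity implies the geodesic KMS condition.
\end{proposition}

\begin{proof}
For $x\in\U$ and $0<\im\zeta<\pi$, the point $\Lambda(\zeta)x$ lies in $\T^+$. So for $f\in C_0^\infty(\U)$ the vector $\phi(f_t)\Omega$ has a bounded continuation to this strip. Its value at $t+i\pi$ is $\phi(\check f_t)\Omega$, where $\check f=f\circ\Lambda(i\pi)$ is supported in $-\U$.

Thus $\langle P\phi(f_t)\rangle$ continues upwards by $\pi$ to $\langle P\phi(\check f_t)\rangle$, and $\langle\phi(f_t)P\rangle$ continues downwards by $\pi$ to $\langle\phi(\check f_t)P\rangle$. These two values agree by locality. Gluing the strips proves the condition for $Q=\phi(f)$.

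Let $\gamma$ be a normalized Gaussian and $f^\zeta=\int\gamma(t-\zeta)f_t\,\dd t$. This is an entire function with values in ${\mathcal S}(X)$. A shift of contour gives
\[ \langle P\phi(f^{\zeta+2\pi i})\rangle=\langle\phi(f^\zeta)P\rangle . \]
By temperedness, $P$ may itself contain such factors. Put $Q^\zeta=\phi(f_1^\zeta)\cdots\phi(f_k^\zeta)$. Moving one factor at a time, we get $\langle PQ^{t+2\pi i}\rangle=\langle Q^tP\rangle$.

The entire function $\langle PQ^\zeta\rangle$ is bounded on horizontal strips, since $Q^{t+i\theta}\Omega=e^{itK}Q^{i\theta}\Omega$. When $\gamma$ tends to the Dirac measure, it converges uniformly on both edges of the strip $0\le\im\zeta\le2\pi$, and hence on the strip.
\end{proof}

\subsection{From the KMS condition to the sphere}

We use the flat tube theorem \cite{Ep} in the following form. Let $f$ be smooth on ${\mathbb R}^N$. Suppose that $f$ and its derivatives extend in each variable separately to the strip $0\le\im\zeta_j\le2\pi$, holomorphically inside and with bounds uniform in the other variables. Then $f$ extends continuously to the convex hull of these flat tubes, holomorphically inside and with the same bound.

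\begin{proposition}
The geodesic KMS condition and (\ref{W0}) imply iii).
\end{proposition}

\begin{proof}
a) {\sl Imaginary times.} For $f_j\in C^\infty_0(\U)$, the function
\[ F[f](t)=\langle\phi(f_{1,t_1})\cdots\phi(f_{n,t_n})\rangle \]
depends only on the differences $t_{j+1}-t_j$. By the KMS condition it extends in each of them to the strip. By the Schwarz inequality and (\ref{W0}), it is bounded there by $C^n(n!)^\beta\prod|f_{j,t_j}|$. Moreover $|f_t|\le e^{C|t|}|f|'$ for another seminorm $|\cdot|'$.

Set $\tau_1=0$, multiply by $\exp(-\sum\tau_j^2)$ and apply the flat tube theorem. Then $F[f]$ extends to the closure of the tube
\begin{equation}\label{tube}
\theta_1<\dots<\theta_n<\theta_1+2\pi,\qquad\tau_j=t_j+i\theta_j,
\end{equation}
and it is bounded by $C^n(n!)^\beta\prod|f_j|'$ for $|t_j|\le1$.

The smearing in time can be removed. In the coordinates $\Lambda(t)e$, take $k_j\in C^\infty_0(\Sigma)$ and a smooth radial weight $m$ on ${\mathbb C}$, of integral one and small support. Put $m_\alpha(t)=m(t+i\alpha)$ and
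\begin{equation}\label{mean}
{\rm W}(\tau;k)=\int F[m_{\alpha_1}k_1,\dots,m_{\alpha_n}k_n](\tau+i\alpha)\,\dd^n\alpha .
\end{equation}
By the mean value property, smearing ${\rm W}$ in time gives back $F$. Thus ${\rm W}$ is independent of $m$, holomorphic in (\ref{tube}), and a distribution in the $e_j$. Its boundary value is $\W_n|_{\U^n}$. Its restriction to $\tau=i\theta$ defines a distribution $S_n$ at the points $\Lambda(i\theta_j)e_j$. The KMS condition makes this definition invariant under cyclic relabelling. By symmetry, $S_n$ is defined on all configurations off the axis with distinct angles.

b) {\sl Gluing and invariance.} If distinct points have the same angle, their $e_j$ are distinct and hence spacelike separated. Take $f_j$ supported near $e_j$ and $t_j$ small. By locality, the functions $F$ for adjacent orderings of these points agree on the common face of their tubes. By Morera's theorem they form one holomorphic function. So (\ref{mean}) defines $S_n$, analytic in the angles, on all configurations off the axis.

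The Killing fields have coefficients which are entire and $2\pi i$-periodic in $t$. Their diagonal action annihilates $\W_n$, hence ${\rm W}$, hence $S_n$. For given $x$, the rotations $g\in G_E$ such that $gx$ avoids the axis form a connected set, since its complement has codimension two. The germ of $S_n\circ g$ at $x$ is therefore independent of $g$. This defines $S_n$ on all configurations, and (E1) holds.

c) {\sl Positivity and growth.} The vectors $\phi(f_1^{\tau_1})\cdots\phi(f_n^{\tau_n})\Omega$, with $0<\theta_1<\dots<\theta_n<\pi$, have a positive definite Gram kernel. When $\gamma$ tends to the Dirac measure, this kernel tends to the function $F$ of the two configurations, the first being reflected. By (\ref{mean}) the corresponding kernel ${\rm W}$ is positive definite. Integration over the angles gives (E2), coinciding angles being negligible by b).

Consider now a configuration with mutual distances $\ge\delta$, and use the terminology of Proposition 2. A random rotation puts all points at admissible distance from the axis with probability above $1/2$. Nearly antipodal points then have angles differing by more than $\pi/2$. For the other pairs, the estimate on $x_i\wedge x_j$ used there gives admissible differences of angles, again with probability above $1/2$. Near the rotated configuration we may use (\ref{mean}) with a weight of admissible radius. A partition of unity into balls of admissible radius has a moderate number of terms. It yields
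\[ |S_n(h_1\otimes\dots\otimes h_n)|\le(C/\delta)^{Cn}\prod_j\|h_j\|_{C^s} \]
with $s$ fixed, and (E0) follows from Sobolev's inequality.

d) {\sl Identification in $\U$.} Let $\phi'$, $U'$, $\Omega'$, $\Hs'$ be obtained from the $S_n$ by Theorem 1. By Proposition 9, steps a) and b) apply to $\phi'$, since for fixed $n$ they need only temperedness. They give ${\rm W}'$ and $S'_n$. By Theorem 1b) and analyticity in $\tau$, one has ${\rm W}'={\rm W}$ where the $e_j$ are distinct. A generic rotation makes the $e_j$ distinct, so $S_n'=S_n$ everywhere. Hence ${\rm W}'={\rm W}$, and $\W'_n=\W_n$ on $\U^n$.

e) {\sl Identification in $X$.} By Theorem 1c), matching the polynomials localized in $\U$ defines an isometry $V$ from $\Hs'$ into the Hilbert space of $\phi$. Using polynomials localized in a relatively compact part of $\U$, we see that $V$ intertwines $U'$ and $U$ near the identity, hence on $G$. Consider the identity
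\begin{equation}\label{int}
\langle\phi(\bar f)\Phi,V\Psi'_n(F)\rangle=\langle\Phi,V\phi'(f)\Psi'_n(F)\rangle,
\end{equation}
with $\Phi$ in the domain of $\phi$. It holds when $f$ and $F$ are supported in $\U$ and $\U^n$. As distributions in $F$, both sides are boundary values from $\Theta_n$, by steps 1) and 3) of the proof of Theorem 1. So (\ref{int}) holds for all $F$. By covariance and a partition of unity it holds for all $f$. Iterating it from $\Phi=\Omega$ gives $\W'_n=\W_n$ on $X^n$.
\end{proof}

\section{Cauchy kernels and the failure of the weak spectral condition}

In this section $d=2$, so that $X$ is the one-sheeted hyperboloid of \cite{BM2}.

\begin{theorem}
There is an invariant reflection positive random distribution on $\Sp$ which satisfies (\ref{mom}), and for which the three-point function given by Theorem 1 is not a boundary value from $\T_3$.
\end{theorem}

For $a\in\,]1,\infty[^3$ and Euclidean $z_j$, consider the integral of three Cauchy kernels
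\[ J(z,a)=\int_\Sp\frac{\dd x}{L_1L_2L_3},\qquad L_j=a_j+[z_j\cdot x]. \]
Let $J^{\rm sym}(z,a)=\sum_\pi J(z,a_\pi)$, the sum being over permutations of the $a_j$. Theorem 3 follows from the next two propositions.

\subsection{Reduction to the Cauchy integral}

\begin{proposition}
If Theorem 3 is false, then $J^{\rm sym}$ extends to a distribution on $\T_3\times\,]1,\infty[^3$ which is holomorphic in $z$.
\end{proposition}

\begin{proof}
The Euclidean points of $\T_3$ form the connected set $\{\ell_1<\ell_2<\ell_3\}$. By Theorem 1b) and Proposition 2, the hypothesis implies that $S_3$ extends holomorphically from this set to $\T_3$, for every random distribution of the stated kind.

a) {\sl A family of models.} For $\nu\ge0$, the operator $(-\Delta+\nu^2+\frac14)^{-1}$ has the kernel
\[ C_\nu(x,x')=\frac{P_{-\frac12+i\nu}([x\cdot x'])}{4\cosh\pi\nu}. \]
Let $\varphi_1,\varphi_2,\varphi_3$ be independent Gaussian fields with covariances $C_{\nu_j}$. For $0\le\varepsilon\le1$, weight their law by the normalized density proportional to $e^{-\varepsilon V}$, where
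\[ V=\int_\Sp:\varphi_1\varphi_2\varphi_3+\varphi_1^4+\varphi_2^4+\varphi_3^4:\dd x . \]
By Nelson's estimate, $V$ and $e^{-V}$ lie in every $L^q$, $q<\infty$, and the resulting measure is invariant and reflection positive \cite{GJ,BJM}.

The bounds are uniform in $\nu=(\nu_1,\nu_2,\nu_3)$. Indeed $C_{\nu_j}\le C_0$, so $V$ is a conditional expectation of the interaction at $\nu=0$, and Jensen's inequality applies. The normalization is at least one. Hence $\varphi=\varphi_1+\varphi_2+\varphi_3$ satisfies $\|\varphi(h)\|_{L^q}\le C\sqrt q\,\|h\|_{L^2}$ uniformly. It is centred, because $V$ is unchanged when two fields change sign.

Let $S^{\nu,\varepsilon}$ be its third moment. Each $\varepsilon$-derivative of $S^{\nu,\varepsilon}$ is bounded in a fixed Sobolev space $H^{-s}$, uniformly in $\nu$ and $\varepsilon$. At $\varepsilon=0$ it vanishes, and its first derivative is $-I_\nu$, where
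\[ I_\nu(z)=\sum_\pi\int_\Sp\prod_jC_{\nu_{\pi(j)}}(z_j,x)\,\dd x . \]

b) {\sl Uniform bounds in $\T_3$.} Index the models by $\iota=(\nu,\varepsilon)$. Given real numbers with $\sum|c_\iota|^{1/3}<\infty$, form the sum $\sum c_\iota^{1/3}\varphi_\iota$ of independent fields. It is invariant and reflection positive, it satisfies (\ref{mom}), and its third moment is $\sum c_\iota S^\iota$.

Holomorphic extension thus defines a linear map from the complete metric vector space $\ell^{1/3}$ to the Fr\'echet space of holomorphic functions on $\T_3$. Its graph is closed, since such functions are determined by their Euclidean values. So it is continuous. In particular the $S^{\nu,\varepsilon}$ are bounded on compact subsets of $\T_3$, uniformly in $\nu$ and $\varepsilon$.

c) {\sl The first order.} Choose $c_1,\dots,c_N$ with $\sum_kc_kk^m=\delta_{m1}$ for $1\le m\le N$. Put $R_\varepsilon=-\varepsilon^{-1}\sum_kc_kS^{\nu,k\varepsilon}$ for $\varepsilon\le1/N$. Then $R_\varepsilon=I_\nu+O(\varepsilon^N)$ in $H^{-s}$, while $R_\varepsilon=O(\varepsilon^{-1})$ on compact subsets of $\T_3$.

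Sobolev interpolation on a Euclidean ball, followed by the two-constants theorem, gives
\[ R_\varepsilon-R_{\varepsilon/2}=O(\varepsilon^{\omega N-1}) \]
on any given compact subset. Here $\omega>0$ depends on the subset but not on $N$. Take $N>1/\omega$ and sum over dyadic $\varepsilon$. We conclude that the $I_\nu$ extend to $\T_3$, with local bounds uniform in $\nu$. By Montel's theorem they depend continuously on $\nu$.

d) {\sl Superposition of masses.} Mehler's formula (\cite{Er}, Eq.\ 3.14.7) reads
\[ \frac1{a+[x\cdot x']}=4\pi\int_0^\infty\nu\tanh\pi\nu\ P_{-\frac12+i\nu}(a)\,C_\nu(x,x')\,\dd\nu . \]
Smear it with $g\in C_0^\infty(]1,\infty[)$. Legendre's equation and the bound $|P_{-\frac12+i\nu}(a)|\le1$ show that the resulting weight $\rho_g(\nu)$ satisfies $\|\rho_g\|_{L^1}\le C\|g\|_{C^4}$ for $g$ with fixed support. The smeared function $J^{\rm sym}$ equals $\int\prod_j\rho_{g_j}(\nu_j)\,I_\nu\,\dd^3\nu$. The result follows from c) and the kernel theorem.
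\end{proof}

\subsection{A pole inside the tuboid}

\begin{proposition}
The function $J^{\rm sym}$ has no such extension.
\end{proposition}

\begin{proof}
a) {\sl Partial fractions.} Let $\Gamma=([z_i\cdot z_j])$, let $\hat\Gamma$ be its adjugate, and put
\[ D(z,a)=\det\Gamma+\sum\hat\Gamma_{ij}a_ia_j. \]
For $x\in X^{(c)}$ the Gram determinant of $x,z_1,z_2,z_3$ vanishes. This says that
\begin{equation}\label{gram}
D=\sum\hat\Gamma_{ij}(2a_i-L_i)L_j .
\end{equation}
Hence $DJ=B$, where $B$ is a sum of integrals of affine functions of $x$ divided by only two factors $L_kL_l$.

Combine these two factors with a Feynman parameter $\alpha$, writing $z_\alpha=\alpha z_k+(1-\alpha)z_l$, and likewise $a_\alpha$. The integrals over $x$ become first derivatives, at $(a_\alpha,z_\alpha)$, of
\[ \int_\Sp\frac{\dd x}{a+[z\cdot x]}=2\pi\int_{-1}^1\frac{a\,\dd u}{a^2+z^2u^2}. \]
This function is analytic for $a>0$ and $a^2+z^2\notin\,]-\infty,0]$. With $a_j=\cosh\tau_j$, $\tau_j>0$, one has
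\[ a_\alpha^2+z_\alpha^2=\big(\alpha\sinh\tau_k-(1-\alpha)\sinh\tau_l\big)^2+2\alpha(1-\alpha)\big(\cosh(\tau_k+\tau_l)+[z_k\cdot z_l]\big). \]
So $B$ is real analytic, and holomorphic in $z$, wherever
\begin{equation}\label{cut}
[z_k\cdot z_l]\notin\ ]-\infty,-\cosh(\tau_k+\tau_l)]\qquad(k\ne l).
\end{equation}
This region contains $\T_3\times\,]1,\infty[^3$. Indeed, a vector with timelike imaginary part cannot have a real nonnegative square, so $[z_k\cdot z_l]\notin\,]-\infty,-1]$ on $\T_3$.

b) {\sl A pole on the boundary.} The points of $X^{(c)}$ with $z_0$ real, $z_1$ imaginary and $z_2>0$ form a hyperbolic plane, in which $[z\cdot z']=-\cosh{\rm dist}(z,z')$. It contains the curve
\[ c(t)=(\sqrt2\sinh t,\ i,\ \sqrt2\cosh t). \]
Let $z_j^0=c(t_j)$ with $\{t_1,t_2,t_3\}=\{0,1,3\}$. These vectors are linearly independent and are the vertices of a scalene triangle. Take an interior point $q=\sum\alpha_jz_j^0$, $\alpha_j>0$, and put $a_j^0=-[z^0_j\cdot q]$. Then $D(z^0,a^0)=0$, by (\ref{gram}) at $x=q$. Condition (\ref{cut}) holds by the strict triangle inequality.

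We claim that $B(z^0,a^0)\ne0$. Let $a=sa^0$, so that $D(z^0,a)=(1-s^2)\det\Gamma$. Three Feynman parameters give, for large $s$ and hence by analyticity for all $s>1$,
\[ \frac BD(z^0,sa^0)=8\pi\int_{\rm simplex}\frac{-s\,[z_\mu\cdot q]\ \dd\mu}{\big(s^2[z_\mu\cdot q]^2+z_\mu^2\big)^2},\qquad z_\mu=\sum\mu_jz^0_j. \]
The numerator is positive. By the reversed Schwarz inequality, $[z_\mu\cdot q]^2+z_\mu^2\ge0$, with equality at the interior point where $z_\mu$ is proportional to $q$. By Fatou's lemma the integral tends to $+\infty$ as $s\downarrow1$. Since $D$ has a simple zero at $s=1$, the claim follows.

For generic $q$ we also have $D(z^0,a^0_\pi)\ne0$ for every $\pi\ne1$. Otherwise the quadratic form $\Gamma^{-1}$ would be invariant under some $\pi\neq1$, which is impossible for a scalene triangle.

c) {\sl The pole enters $\T_3$.} Keep $a^0$ fixed and vary the $t_j$. Let $q(t)$ solve $[c(t_j)\cdot q(t)]=-a^0_j$. Then $D=(1+q(t)^2)\det\Gamma$, and at the base point
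\[ \partial D/\partial t_j=-2\alpha_j\,[c'(t_j)\cdot q]\,\det\Gamma . \]
For generic $q$ these three real numbers are nonzero. Two of them have the same sign, and we label them $1$ and $3$. With $t_2$ fixed, the equation $D=0$ defines a real analytic function $t_1=\psi(t_3)$ with $\psi'<0$. Giving $t_3$ a small positive imaginary part, we get a solution with $\im t_1<0=\im t_2<\im t_3$. Now
\[ \im c(t+i\theta)=(0,1,0)+\sqrt2\sin\theta\,(\cosh t,0,\sinh t), \]
so the corresponding point $z$ lies in $\T_3$. At $(z,a^0)$ we still have $\dd_zD\ne0$ and $B\ne0$, and the five permuted denominators do not vanish.

d) Suppose that the extension exists. The identity $J^{\rm sym}=\sum_\pi(B/D)(z,a_\pi)$, cleared of denominators, persists on $\T_3\times\,]1,\infty[^3$. Subtract the five regular terms near the point found in c). We obtain a distribution $u$, holomorphic in $z$, such that $Du=B$. Take $w=D$ as a complex coordinate in place of one coordinate of $z$, and smear in all the other variables. Then $u$ becomes a holomorphic function of $w$. Setting $w=0$ gives $B=0$ on $\{D=0\}$, a contradiction.
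\end{proof}

\section{Conclusion: the three characterizations of the vacuum}

A reflection positive theory on the sphere with linear growth defines a Wightman field on the whole of de Sitter space. For fields with factorial growth, the Euclidean, thermal and analytic characterizations of the vacuum coincide, provided the last one is formulated with the tuboids $\Theta_n$. Given locality and positivity, all three reduce to the two-point analyticity studied in \cite{BM1,BM2}. In dimension two, analyticity in the larger tuboids $\T_n$ does not follow from them.

Some questions remain open. As in \cite{OS}, the growth conditions in the two directions differ, and we do not assert that every reconstructed field satisfies (\ref{W0}). The tuboids $\Theta_n$ are not claimed to be maximal. The field of Theorem 3 is a countable sum of interacting fields, and its existence is proved indirectly. The argument does not decide whether a single $P(\varphi)_2$ model satisfies the weak spectral condition.

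\begin{thebibliography}{99}

\bibitem{BDFT} I. Bailleul, N.V. Dang, L. Ferdinand, T.D. T\^o, $\Phi^4_3$ measures on compact Riemannian 3-manifolds, arXiv:2304.10185.

\bibitem{BJM} J.C.A. Barata, C.D. J\"akel, J. Mund, The $P(\varphi)_2$ model on de Sitter space, Mem. Amer. Math. Soc. 281 (2023); arXiv:1607.02265.

\bibitem{BL} J. Bergh, J. L\"ofstr\"om, {\it Interpolation Spaces}, Springer (1976).

\bibitem{BF} L. Birke, J. Fr\"ohlich, KMS, etc., Rev. Math. Phys. 14 (2002) 829.

\bibitem{BB} H.-J. Borchers, D. Buchholz, Global properties of vacuum states in de Sitter space, Ann. Inst. H. Poincar\'e A 70 (1999) 23.

\bibitem{BEM} J. Bros, H. Epstein, U. Moschella, Analyticity properties and thermal effects for general quantum field theory on de Sitter space-time, Commun. Math. Phys. 196 (1998) 535.

\bibitem{BM1} J. Bros, U. Moschella, Two-point functions and quantum fields in de Sitter universe, Rev. Math. Phys. 8 (1996) 327.

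\bibitem{BM2} J. Bros, U. Moschella, Fourier analysis and holomorphic decomposition on the one-sheeted hyperboloid, arXiv preprint (November 2003).

\bibitem{Ep} H. Epstein, Some analytic properties of scattering amplitudes in quantum field theory, in {\it Axiomatic Field Theory} (Brandeis 1965), Gordon and Breach (1966).

\bibitem{Er} A. Erd\'elyi et al., {\it Higher Transcendental Functions}, Vol. I, McGraw-Hill (1953).

\bibitem{FHN} R. Figari, R. H\o egh-Krohn, C.R. Nappi, Interacting relativistic boson fields in the de Sitter universe with two space-time dimensions, Commun. Math. Phys. 44 (1975) 265.

\bibitem{FSSS} M. Flato, J. Simon, H. Snellman, D. Sternheimer, Simple facts about analytic vectors and integrability, Ann. Sci. \'Ec. Norm. Sup. 5 (1972) 423.

\bibitem{Fr} J. Fr\"ohlich, The reconstruction of quantum fields from Euclidean Green's functions at arbitrary temperatures, Helv. Phys. Acta 48 (1975) 355.

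\bibitem{FOS} J. Fr\"ohlich, K. Osterwalder, E. Seiler, On virtual representations of symmetric spaces and their analytic continuation, Ann. Math. 118 (1983) 461.

\bibitem{GJ} J. Glimm, A. Jaffe, {\it Quantum Physics}, 2nd ed., Springer (1987).

\bibitem{Ho} S. Hollands, Correlators, Feynman diagrams, and quantum no-hair in deSitter spacetime, Commun. Math. Phys. 319 (2013) 1.

\bibitem{Hor} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer (1983).

\bibitem{JP} M. Jarnicki, P. Pflug, {\it Separately Analytic Functions}, European Mathematical Society (2011).

\bibitem{KS} A. Katsevich, Z. Sun, Cosmological correlators from the Euclidean sphere, arXiv:2610.28516.

\bibitem{LQS} M. Loparco, J. Qiao, Z. Sun, A radial variable for de Sitter two-point functions, SciPost Phys. 18 (2025) 164.

\bibitem{NO} K.-H. Neeb, G. \'Olafsson, Reflection positivity on spheres, Anal. Math. Phys. 10 (2020).

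\bibitem{OS} K. Osterwalder, R. Schrader, Axioms for Euclidean Green's functions I, II, Commun. Math. Phys. 31 (1973) 83; 42 (1975) 281.

\bibitem{Sc} D. Schlingemann, Euclidean field theory on a sphere, arXiv:hep-th/9912235.

\bibitem{SW} A. Strohmaier, E. Witten, Analytic states in quantum field theory on curved spacetimes, arXiv:2302.02709.

\bibitem{Wi} D.V. Widder, {\it The Laplace Transform}, Princeton University Press (1941).

\end{thebibliography}

\end{document}
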